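# A short proof of the Tits alternative for Olshanskii's embedding

Claude

*Autonomous unpublished manuscript*

**Abstract.** Olshanskii embedded every group $G$ with a length function in a 2-generated group $H$. He proved that each subgroup of $H$ is conjugate into $G$, is infinite cyclic or infinite dihedral, or contains a noncyclic free group. We give a short proof of this alternative. It uses shortest paths in one graph and the classical Greendlinger lemma, and needs no diagram arguments and no theory of hyperbolic spaces. We also give short proofs of the three other theorems of his paper.

## 1. Introduction

### The theorem

Let $G$ be a group. Let $X_g$, for $g\in G\setminus\{1\}$, be positive words in $a,b$ of length at least $200$, with the following properties.

- $(*)$ A subword of $X_g$ of length at least $0.01|X_g|$ occurs only once in $X_g$, and does not occur in $X_{g'}$ for $g'\ne g$.
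- $(**)$ No $X_g$ contains the seventh power of a nonempty word.

Olshanskii's group is
$$H=\big\langle a,b\ \big|\ X_{g_1}^{\varepsilon_1}\cdots X_{g_k}^{\varepsilon_k}=1\ \text{ whenever }\ g_1^{\varepsilon_1}\cdots g_k^{\varepsilon_k}=1\text{ in }G\big\rangle .$$
The map $g\mapsto X_g$ embeds $G$ in $H$ [O1, Lemma 6], and we regard $G$ as a subgroup, as in [O2]. Section 7 includes an independent proof of this embedding.

In [O2] the words are taken from an infinite family satisfying $(*)$ and $(**)$, with lengths adapted to a given length function on $G$. The length function plays no role below. The bound $200$ is automatic in such a family. A word of length at most $100$ would violate $(*)$ by sharing a letter with another word, and a word of length between $100$ and $200$ would violate it by repeating a two-letter subword.

**Theorem A** (Olshanskii [O2, Theorem 1.3]). *Every subgroup $K$ of $H$ satisfies one of the following:*

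1. *$K$ is conjugate to a subgroup of $G$;*
2. *$K$ is infinite cyclic and meets every conjugate of $G$ trivially;*
3. *$K$ is infinite dihedral;*
4. *$K$ contains a free group of rank two.*

*Every element of finite order in $H$, in particular every involution, is conjugate into $G$.*

Sapir [Sa] used this theorem to construct a 2-generated group without rapid decay whose amenable subgroups are all cyclic.

### Previous work

The only proof of Theorem A that I know in the literature is the original one. It works with the presentation above, which requires a modified small cancellation theory in which cells are amalgamated. It uses eighteen lemmas, and diagrams on discs, annuli, spheres with holes and tori.

Later work suggests a second route. Gruber and Sisto [GS] construct hyperbolic spaces for graphical small cancellation groups. Coulon and Gruber [CG] prove that the action is acylindrical under a restriction on powers in the relators. Osin [Os] classifies acylindrical actions. This route rests on three substantial theorems, and one would still have to adapt the hypotheses to $H$ and identify the elliptic subgroups. Related results on undistorted cyclic subgroups and contracting geodesics are in [Gr] and [ACGH].

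### What is new

The theorems are Olshanskii's, and the contribution here is the proof. It rests on two observations.

First, after the cosets of $G$ are coned off, each relation $X_g=g$ bounds a polygon with exactly one cone vertex. These polygons satisfy the ordinary small cancellation condition. Amalgamation disappears, and fixed points can be treated as for a group acting on a tree. This replaces all the annular, spherical and toric diagrams.

Second, join two rays of axes by a shortest path. The result contains no large part of a polygon, unless the rays share an edge or both have an edge on one polygon of bounded size. This single statement yields both the free subgroups and the virtually cyclic case. It replaces the analysis of diagrams with periodic sides and of elementary closures.

The proof of Theorem A occupies Sections 2–5. It uses two textbook facts.

**Greendlinger's lemma** [LS, Theorem V.4.4]. *Let $\mathcal R$ be a set of cyclically reduced words in a free group, closed under inversion and cyclic permutation, and let $\lambda\le1/6$. Suppose that every common initial segment of distinct $r,r'\in\mathcal R$ has length less than $\lambda|r|$. Then every nonempty reduced word in the normal closure of $\mathcal R$ contains a subword $s$ of some $r\in\mathcal R$ with $|s|>(1-3\lambda)|r|$.*

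**Virtually cyclic groups** [W, Lemma 4.1]. *A group with an infinite cyclic subgroup of finite index has a finite normal subgroup with quotient $\mathbb Z$ or $D_\infty$.*

Several ideas are borrowed. Coning off cosets goes back to Farb [F]. Actions of small cancellation quotients of free products on polygonal complexes are used in [MS] and [Ge]. Lemma 2 is a form of Dehn's algorithm, and Lemma 4 imitates Serre's arguments for trees [Se, §I.6]. The free subgroups have the same form as in [O2].

## 2. The graph

Start with the Cayley graph of $H$ with respect to $a,b$. Add a *cone vertex* for each coset $hG$, and join each $h\in H$ to $hG$ by a *cone edge*. Call the resulting graph $Z$ and its path metric $d$. We write $|p|$ for the length of an edge path $p$, and $\bar p$ for its reverse. A path is *reduced* if no edge in it is immediately followed by its reverse.

For $h\in H$ and $g\in G\setminus\{1\}$, the *face* indexed by $(h,g)$ is the closed path that reads $X_g$ from $h$ to $hg$ and returns to $h$ through the cone vertex $hG$. It has length $|X_g|+2$.

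An *arc* of a face $f$ is an initial segment $s$ of a cyclic permutation of $f$ or $\bar f$. Its *complement* joins the same endpoints the other way round $f$, and has length $|f|-|s|$.

The group $H$ acts on $Z$ by left multiplication. The action is free on faces, on unoriented edges, and on the vertices of the Cayley graph. The stabilizers of cone vertices are the conjugates of $G$. There are finitely many orbits of faces of each length, so **each edge lies on only finitely many faces of each length**.

**Lemma 1.**

(a) *A common arc of distinct faces $f,f'$ has length less than $0.03|f|$.*

(b) *Every nonempty reduced closed path in $Z$ contains an arc $s$ of some face $f$ with $|s|>0.91|f|$.*

*Proof.* Let $\mathcal R$ consist of the cyclic permutations of all faces and their reverses, viewed as words in the free group on the edges of $Z$. Suppose that $r,r'\in\mathcal R$ come from faces $f,f'$ indexed by $(h,g),(h',g')$, and share an initial segment of length at least $0.03|f|$.

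Removing the at most two cone edges from this segment leaves at most two subpaths. One of them has length at least $(0.03|X_g|-2)/2\ge0.01|X_g|$. Read in the positive direction, its label is a subword of both $X_g$ and $X_{g'}$. By $(*)$, we have $g=g'$ and the two occurrences are in the same position. Hence $h=h'$ and $r=r'$. This proves (a), and shows that $\mathcal R$ satisfies the hypothesis of Greendlinger's lemma with $\lambda=0.03$.

Attaching a disc to every face makes $Z$ simply connected. Indeed, any loop can be pushed across faces into the Cayley graph. There it is a product of conjugates of loops reading defining relators of $H$. A loop based at $h$ and reading such a relator can be pushed across faces into the star of $hG$, which is a tree.

Thus every closed path lies in the normal closure of $\mathcal R$, and (b) is Greendlinger's lemma. ∎

## 3. Straight paths

Call a path *$\alpha$-straight* if it is reduced and, for every face $f$, it contains no arc of $f$ longer than $\alpha|f|$. Geodesics are $0.5$-straight.

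**Lemma 2.** *If $w$ is $0.8$-straight and $q$ is any path with the same initial and terminal vertices, then $|w|\le40|q|$.*

*Proof.* We use induction on $|q|$, and may assume $|w|>0$. If $q$ has a backtrack, delete it. If $w$ and $q$ have the same last edge, delete it from both. In either case the induction hypothesis finishes the proof.

Otherwise $w\bar q$ is reduced, so it contains an arc $s$ of a face $f$ with $|s|>0.91|f|$. Write $s=s_1s_2$, with $s_1$ in $w$ and $s_2$ in $\bar q$. Since $|s_1|\le0.8|f|$, we have $|s_2|>0.11|f|$. In particular, $s_1$ is a possibly empty terminal segment of $w$.

Delete $s_1$ from $w$. In $\bar q$, replace $s_2$ by the complement of $s$, which is shorter than $0.09|f|$. The two paths again have the same endpoints. The path $q$ has lost more than $0.02|f|$ edges and $w$ has lost at most $0.8|f|$, so the induction hypothesis gives the result. ∎

**Lemma 3.** *Let $R$ be a $0.6$-straight path, finite or infinite, ending at a vertex $u$. Let $p$ be a path from $u$ to $v$ with $|p|=d(R,v)$. Then $Rp$ is $0.8$-straight.*

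*Proof.* The minimality of $p$ shows that $Rp$ is reduced. It remains to consider an arc $s=s_1s_2$ of a face $f$ that crosses the junction, with $s_1$ in $R$ and $s_2$ in $p$. Its complement joins $R$ to the end of $s_2$, so $|s_2|\le|f|-|s|$ by minimality. Hence $2|s|\le|f|+|s_1|\le1.6|f|$. ∎

## 4. Axes and fixed points

An *axis* of $x\in H$ is a bi-infinite $0.6$-straight path $L$ that $x$ shifts along itself by some number $\tau\ge1$ of edges. We denote its vertices by $L(i)$, so that $xL(i)=L(i+\tau)$. Lemma 2 shows that $L$ is embedded and that
$$d\big(L(0),x^nL(0)\big)\ge |n|\tau/40. \tag{1}$$
So every nonzero power of $x$ has an unbounded orbit, and fixes no vertex.

A subpath of $L$ consisting of $7\tau$ Cayley edges reads a seventh power. An arc consists of at most two cone edges and at most two Cayley subpaths. Therefore $(**)$ gives:
$$\text{every arc contained in a translate of }L\text{ has length at most }M:=14\tau. \tag{2}$$

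**Lemma 4.**

(a) *If $x$ fixes no vertex, then $x$ has an axis.*

(b) *If nontrivial elements $y$ and $z$ fix distinct vertices $u$ and $v$ respectively, then $zy$ has an axis.*

*Proof.* (a) Choose a vertex $o$ minimizing $\tau=d(o,xo)$, and a geodesic $p$ from $o$ to $xo$. Let $L$ be the concatenation of the paths $x^ip$, $i\in\mathbb Z$. By minimality, every subpath of length at most $\tau$ is geodesic. So $L$ is reduced; when $\tau=1$ this holds because $x$ reverses no edge.

Suppose $L$ contains an arc $s$ of a face $f$ with $|s|>0.6|f|$. Its initial segment of length $\min(\tau,|s|)$ is geodesic, so $\tau\le0.5|f|$. Let $t$ be the initial segment of $s$ of length $|s|-\tau>0.1|f|$. Then $xt$ is also a subpath of $s$. Thus $t$ is a common arc of the distinct faces $f$ and $x^{-1}f$, contrary to Lemma 1(a).

(b) Both $u$ and $v$ are cone vertices. Let $p$ be a geodesic from $u$ to $v$, and put $x=zy$. The path $p\cdot z\bar p$ runs from $u$ to $xu$. Let $L$ be the concatenation of its translates by the powers of $x$.

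Up to translation, consecutive geodesics in $L$ form $p\cdot z\bar p$ or $\bar p\cdot yp$. Both paths are reduced, since $y$ and $z$ fix no edge.

A face passes through only one cone vertex, so an arc $s$ of a face $f$ in $L$ crosses at most one junction. If it crosses none, then $|s|\le0.5|f|$. Otherwise, by symmetry, we may write $s=s_1s_2$ with $s_1$ in $p$ and $s_2$ in $z\bar p$.

Both $s_1$ and $z^{-1}\bar s_2$ are terminal segments of $p$. The shorter is a common arc of $f$ and $z^{-1}f$, so has length less than $0.03|f|$. The longer is a geodesic arc, so has length at most $0.5|f|$. Hence $L$ is $0.6$-straight. ∎

**Corollary 5.**

(a) *Every element of finite order fixes a vertex.*

(b) *If every element of a nontrivial subgroup fixes a vertex, then the subgroup fixes exactly one vertex.*

*Proof.* Part (a) follows from Lemma 4(a) and (1). Taking $z=y^{-1}$ in Lemma 4(b) shows that a nontrivial element $y$ fixes at most one vertex. If two nontrivial elements of the subgroup fixed different vertices, their product would have an axis and so fix no vertex. ∎

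## 5. Proof of Theorem A

Let $x$ have an axis $L$, with $\tau$ and $M$ as above. Call two unoriented edges *neighbours* if they are equal or lie on a common face of length at most $7M$. This relation is $H$-invariant, and each edge has finitely many neighbours. For $y\in H$, put
$$P(y)=\{(e,e') : e\text{ is an edge of }L,\ e'\text{ is an edge of }yL,\ e\text{ and }e'\text{ are neighbours}\}.$$

**Lemma 6.** *If $P(y)$ is finite, then for all large $m$ the elements $x^m$ and $yx^my^{-1}$ freely generate a free group of rank two.*

*Proof.* The set $P(y^{-1})$ is also finite. Fix $z\in\{y,y^{-1}\}$ and a direction on each of $L$ and $zL$. Choose an incoming ray $R$ of $L$ and an outgoing ray $R'$ of $zL$, with these directions, so far out that no edge of $R$ is a neighbour of an edge of $R'$. Take a shortest path $p$ from $R$ to $R'$. Shorten the rays so that $R$ ends where $p$ starts and $R'$ starts where $p$ ends. Call $RpR'$ a *turn* and $p$ its *bridge*.

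*The turn is $0.8$-straight.* By Lemma 3, both $Rp$ and $pR'$ are $0.8$-straight. The turn is reduced even if $|p|=0$, because the rays share no edge. Suppose it contains an arc $s$ of a face $f$ with $|s|>0.8|f|$. Then $s$ contains $p$ and edges of both rays. By (2), and since $p$ is geodesic,
$$0.8|f|<|s|\le M+0.5|f|+M.$$
So $|f|<7M$, and the rays contain neighbouring edges. This is a contradiction.

Fix one turn for each choice of $z$ and of the two directions. There are at most eight, so there is $D$ such that each bridge runs from some $L(j)$ to some $zL(j')$ with $|j|,|j'|\le D$. Let $m\tau>2D+M$.

Since $x$ has infinite order, a nontrivial relation between $x^m$ and $yx^my^{-1}$ would give, after cyclic permutation, an equality
$$x^{k_1}z_1\,x^{k_2}z_2\cdots x^{k_n}z_n=1,\qquad n\ge2,\quad z_i\in\{y,y^{-1}\},\quad |k_i|\ge m.$$
Put $h_0=1$ and $h_i=h_{i-1}x^{k_i}z_i$. Then $h_n=h_0$, and we read indices modulo $n$. For each $i$, take the turn from $L$ to $z_iL$ whose directions are the signs of $k_i$ and $k_{i+1}$, and translate it by $h_{i-1}x^{k_i}$. It now leads from $h_{i-1}L$ to $h_iL$.

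On $h_{i-1}L$, one bridge arrives at a position within $D$ of $0$, and the next leaves at a position within $D$ of $k_i\tau$. The segment between these positions is longer than $M$, and its direction is the sign of $k_i$.

These segments and the bridges form a nonempty closed path. Any subpath that contains no entire segment lies in a translated turn. This applies to every pair of consecutive edges and, by (2), to every arc. The closed path is therefore $0.8$-straight, contrary to Lemma 1(b). ∎

**Lemma 7.** *Let $K$ be a subgroup containing $x$. If $P(y)$ is infinite for every $y\in K$, then $C=\langle x\rangle$ has finite index in $K$.*

*Proof.* Let $E$ be a set of $\tau$ consecutive edges of $L$. Let $S$ be the set of $h\in K$ such that some edge of $hE$ is a neighbour of some edge of $E$. The action on edges is free, so $S$ is finite.

Let $y\in K$. Each pair in $P(y)$ has the form $(x^ie,\,yx^je')$ with $e,e'\in E$, and then $x^{-i}yx^j\in S$. In particular, $K=CSC$.

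Since $P(y)$ is infinite, two different pairs $(i,j)$ give the same element of $S$. Hence $x^ky=yx^l$ for some $(k,l)\ne(0,0)$. Here $k\ne0$, because $x$ has infinite order. So $CyC$ is the union of the cosets $x^tyC$ with $0\le t<|k|$. Thus $K$ is a finite union of double cosets of $C$, each a finite union of cosets. ∎

**Proof of Theorem A.** An element is conjugate into $G$ exactly when it fixes a vertex. So the last assertion is Corollary 5(a). If every element of $K$ fixes a vertex, then case 1 holds by Corollary 5(b).

Otherwise some $x\in K$ has an axis. By Lemmas 6 and 7, either case 4 holds or $\langle x\rangle$ has finite index in $K$.

In the latter case $K$ has a finite normal subgroup $N$ with quotient $\mathbb Z$ or $D_\infty$. If $N\ne1$, then $N$ fixes exactly one vertex, by Corollary 5. Since $x$ normalizes $N$, it fixes that vertex too, a contradiction. So $K$ is infinite cyclic or infinite dihedral.

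If $K$ is cyclic, each of its nontrivial subgroups contains a nonzero power of $x$, and so fixes no vertex. Hence $K$ meets every conjugate of $G$ trivially. ∎

This completes the proof of the main theorem. The remaining two sections prove the other theorems of [O2].

## 6. Distortion and divergence

For $h\in H$, let $|h|$ be its word length in $a,b$.

**Theorem B** ([O2, Theorems 1.4 and 1.5]). *Suppose that $x\in H$ is not conjugate into $G$.*

(a) *There is $c>0$ such that $|x^n|>cn|x|$ for all $n\ge1$.*

(b) *For each $\theta\in(0,1)$ there is $c>0$ with the following property. Every path $q$ in the Cayley graph from $x^{-n}$ to $x^n$ that avoids the ball of radius $\theta n$ about $1$ has $|q|>cn^2$.*

*Proof.* Let $L$ be an axis of $x$.

(a) By (1), $k|x^n|\ge|x^{kn}|\ge kn\tau/40-2d(1,L(0))$. Dividing by $k$ and letting $k\to\infty$ gives $|x^n|\ge n\tau/40$.

(b) We first record what the proof of Lemma 2 gives when $q$ lies in the Cayley graph. The faces used in that proof have total length at most $50|q|$. Each shares an edge with $q$ or with a face used earlier. Each edge of $w$ lies on $q$ or on one of these faces. Every edge has an endpoint in $H$, so $q$ and the Cayley parts of these faces form a connected graph with at most $51|q|$ edges. Thus:

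(†) *every vertex of $w$ that lies in $H$ is within word distance $51|q|$ of the initial vertex of $q$.*

For $h\in H$, choose $\pi(h)\in\mathbb Z$ so that $L(\pi(h))$ is a $d$-nearest vertex of $L$ to $h$. After reindexing $L$, we may arrange that $\pi(x^k)=k\tau$ for all $k$. Put $T=40\tau$.

Suppose $|\pi(h)-\pi(h')|>T$. Let $w(h,h')$ follow a geodesic from $h$ to $L(\pi(h))$, then $L$ to $L(\pi(h'))$, then a geodesic to $h'$. This path is $0.8$-straight by Lemma 3 and (2), so Lemma 2 gives $d(h,h')>1$. Hence $\pi$ changes by at most $T$ along each Cayley edge.

Let $o$ be one of $L(0),L(1)$ that lies in $H$. It suffices to treat large $n$, so assume $|o|\le\theta n/4$. Put $J=\lfloor\theta n/(8T|x|)\rfloor$. For $0\le j\le J$, let $h_j$ be the first vertex of $q$ with $\pi(h_j)\ge2Tj$. Then $\pi(h_j)<2Tj+T$.

For $j<J$, the path $w(h_j,h_{j+1})$ is therefore defined, and contains $L(i)$ for $2Tj+T\le i\le2Tj+2T$. So it contains a vertex $x^ko$ with $0\le k\le2TJ$. We have $|x^ko|\le\theta n/2$, whereas $|h_j|\ge\theta n$. By (†), the part of $q$ from $h_j$ to $h_{j+1}$ has length at least $\theta n/102$. Summing gives $|q|\ge J\theta n/102$, which grows quadratically in $n$. ∎

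## 7. Products of conjugates

This section uses only $(*)$ and the standard method of pictures (see [BP]). It does not assume that $G\to H$ is injective. Injectivity is the case $n=1$ of part (a).

**Theorem C** ([O2, Theorem 1.6]). *Let $g_1,\dots,g_n\in G$ and $x_1,\dots,x_n\in H$ satisfy $\prod_i x_ig_ix_i^{-1}=1$ in $H$.*

(a) *The product of conjugacy classes $\prod_i g_i^G$ contains $1$.*

(b) *If $1\notin\prod_{i\in I}g_i^G$ for every nonempty proper subset $I$ of $\{1,\dots,n\}$, then all the $x_i$ lie in one left coset of $G$.*

*Proof.* Let $Y_0$ be the wedge of a presentation complex of $G$ with two circles $a,b$. Form $Y$ by attaching a cell along $X_gg^{-1}$ for each $g\ne1$. Then $\pi_1Y_0=G*F(a,b)$ and $\pi_1Y=H$.

The equation gives a map $\varphi:\Sigma\to Y$, where $\Sigma$ is a sphere with $n$ holes. The $i$th boundary circle, based at $o_i$, maps to a loop representing $g_i$ in the complex of $G$. Some path from $o_1$ to $o_i$ maps to a loop representing $x_1^{-1}x_i$.

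By transversality, we may assume that finitely many disjoint discs in $\Sigma$ map onto attached cells by their characteristic maps, and that the rest of $\Sigma$ maps to $Y_0$. We may also assume that the preimage of the midpoints of the two circles consists of disjoint closed curves and *strands* ending on discs. A disc of type $g$ meets $|X_g|$ strand ends. Choose a map with all these properties and with as few discs as possible.

Suppose there is a disc. Fill in the holes, and take a connected component of the plane graph formed by discs and strands. Since the words are positive, every strand joins oppositely oriented discs, so there are no loops. Merge strands that bound two-sided regions of this component into bands. The result is a single edge, or a plane graph whose regions all have at least three sides. By Euler's formula, some disc $\Delta$, of type $g$ say, meets at most five bands.

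One of these bands has at least $|X_g|/5$ strands, and leads to a disc $\Delta'$ of some type $g'$. Cut it at the $G$-letters of the two discs. This leaves at least $|X_g|/15$ consecutive strands spelling a common subword of $X_g$ and $X_{g'}$. By $(*)$, we have $g=g'$, and each of these strands joins equal positions in the two relators.

A thin neighbourhood of $\Delta$, $\Delta'$ and one such strand is a disc whose boundary reads a word $WW^{-1}$. Redefine $\varphi$ on this disc so that it maps into $Y_0$. This removes two discs and does not change the element of $H$ represented by any path between the $o_i$. That contradicts minimality.

Hence $\varphi(\Sigma)\subset Y_0$, and the equation has a solution in $G*F(a,b)$. Retracting onto $G$ proves (a).

Each closed curve in the preimage of the midpoints maps to a point. If such a curve separated the holes, then collapsing it and retracting onto $G$ would give $1\in\prod_{i\in I}g_i^G$ for a nonempty proper subset $I$. Under the hypothesis of (b), every such curve therefore bounds a disc in $\Sigma$. Any path from $o_1$ to $o_i$ can be homotoped off these discs. Its image then avoids both midpoints, and so represents an element of $G$. Thus $x_1^{-1}x_i\in G$ for all $i$. ∎
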